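\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dif}{\mathrm d}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\sL}{\mathscr L}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\allowdisplaybreaks

\begin{document}

\title[$L^p$-maximal regularity for Kolmogorov type operators]
{A short proof of $L^p$-maximal regularity for Kolmogorov type hypoelliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let
$$
\sL_t=\mbox{$\sum_{j=2}^n$}\,x_j\cdot\nabla_{x_{j-1}}+\tr(a_t\nabla^2_{x_n})
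$$
act on $(\R^d)^n$, with $a_t$ bounded, uniformly elliptic and measurable in $t$. Chen and Zhang proved that the operators $\Delta_{x_j}^{1/(1+2(n-j))}(\lambda-\partial_t-\sL_t)^{-1}$, $1\leq j\leq n$, are bounded on $L^p(\R^{1+nd})$ for $1<p<\infty$, uniformly in $\lambda\geq0$. We deduce this theorem from one pointwise inequality: each dyadic block of the solution is dominated by iterated one-dimensional maximal functions of a single smooth frequency piece of the source. All $p$, $j$ and $\lambda$ are treated at once. The proof needs no preliminary $L^2$-estimate, no transfer of regularity, no space of homogeneous type and no endpoint estimate.

\bigskip
\noindent
\textbf{Keywords}: Kolmogorov operators, maximal regularity, square functions, vector-valued maximal inequality

\medskip
\noindent
\textbf{AMS 2020 Mathematics Subject Classification:} Primary 42B25, 35H10; Secondary 35B65, 60H30
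\end{abstract}

\maketitle

\section{\bf Introduction}

Fix integers $n\geq2$ and $d\geq1$, put $N:=nd$, and write points of $\R^N$ as $x=(x_1,\dots,x_n)$ with $x_j\in\R^d$. This note concerns the operator
$$
\sL_t:=\tr(a_t\nabla^2_{x_n})+Ax\cdot\nabla,\qquad Ax:=(x_2,\dots,x_n,0).
$$
The symmetric $d\times d$-matrix $a_t$ depends measurably on $t\in\R$, and for some $\kappa\geq1$,
\begin{equation}\label{Ell}
\kappa^{-1}|v|^2\leq a_tv\cdot v\leq\kappa|v|^2,\qquad t\in\R,\ v\in\R^d.
\end{equation}
Let $W$ be a Brownian motion in $\R^N$ and $\sigma_r:=\mathrm{diag}(0,\dots,0,\sqrt{2a_r})$. The diffusion generated by $\sL_t$ and its transition operators are
\begin{equation}\label{X}
X^{s,x}_t=\e^{(t-s)A}x+\int_s^t\e^{(t-r)A}\sigma_r\,\dif W_r,\qquad
\cT_{s,t}h(x):=\E h(X^{s,x}_t).
\end{equation}
For a function $f$ on $\R^{1+N}$ and $\lambda\geq0$, set
$$
S_tf(s,x):=\cT_{s,s+t}\big(f(s+t,\cdot)\big)(x),\qquad
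u_\lambda:=\int_0^\infty\e^{-\lambda t}S_tf\,\dif t.
$$
Thus $u_\lambda$ is Duhamel's solution of $\partial_su+(\sL_s-\lambda)u+f=0$. Since $\det\e^{tA}=1$, Jensen's inequality shows that $S_t$ is a contraction on every $L^p(\R^{1+N})$.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^{1+N})$, $p':=p/(p-1)$, and $\langle f,g\rangle:=\int_{\R^{1+N}}fg$. Finally, let
$$
\ell_j:=1+2(n-j),\qquad \Delta_{x_j}^{1/\ell_j}:=-(-\Delta_{x_j})^{1/\ell_j}.
$$
Our purpose is to give a short proof of the main theorem of Chen and Zhang \cite{CZ19}, which is estimate \eqref{Max} below. The proof yields it in the stronger form \eqref{Bil}.

\begin{theorem}\label{Main}
Assume \eqref{Ell} and let $1<p<\infty$. There is $C=C(n,d,\kappa,p)$ such that for all $f\in L^p(\R^{1+N})$, $\lambda\geq0$ and $j=1,\dots,n$,
\begin{equation}\label{Max}
\left\|\Delta_{x_j}^{1/(1+2(n-j))}\int_0^\infty\e^{-\lambda t}S_tf\,\dif t\right\|_p\leq C\|f\|_p.
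\end{equation}
Moreover, for every $g\in C_c^\infty(\R^{1+N})$,
\begin{equation}\label{Bil}
\int_0^\infty\big|\big\langle S_tf,\Delta_{x_j}^{1/\ell_j}g\big\rangle\big|\,\dif t\leq C\|f\|_p\|g\|_{p'}.
\end{equation}
\end{theorem}

The expression inside the norm in \eqref{Max} is understood as the distribution
\begin{equation}\label{Def}
g\longmapsto\int_0^\infty\e^{-\lambda t}\big\langle S_tf,\Delta_{x_j}^{1/\ell_j}g\big\rangle\,\dif t.
\end{equation}
Recall that $\Delta_{x_j}^{1/\ell_j}g\in L^1\cap L^\infty$ for test functions $g$. Hence, if $\lambda>0$ or $f\in C_c^\infty$, Fubini's theorem identifies \eqref{Def} with $\Delta_{x_j}^{1/\ell_j}u_\lambda$ in the usual sense. For $\lambda=0$ and general $f\in L^p$ the integral defining $u_0$ may diverge, and \eqref{Def} is then the continuous extension from $C_c^\infty$.

\medskip

Let us describe the earlier proofs. For constant $a$ and $j=n$, the estimate belongs to the theory of singular integrals on homogeneous groups \cite{Fo}; see \cite{BCLP} for general drift matrices. For $n=2$, the case $j=1$ follows from the case $j=2$ by Bouchut's transfer of regularity \cite{Bo}. Chen and Zhang \cite{CZ19}, building on their work \cite{CZ18}, obtain the general result in three stages. They extend Bouchut's $L^2$-estimate to all $n$ by induction, prove an $L^\infty$--$BMO$ bound relative to balls adapted to $\sL_t$, and prove a second such bound for the adjoint. For constant $a$, Huang, Menozzi and Priola \cite{HMP} combine an $L^2$-estimate with H\"ormander's kernel condition and the Coifman--Weiss theorem. Continuous time dependence can then be added by the Poisson perturbation method of \cite{MMP}. For $n=2$, Dong and Yastrzhembskiy \cite{DY} use sharp function estimates, while the recent papers of Hirao \cite{Hi} and of Auscher and Niebel \cite{AN} verify H\"ormander's condition. Each of these routes passes through an $L^2$-theory and through oscillation estimates in the geometry of $\sL_t$.

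The proof below uses neither. It rests on the pointwise inequality
$$
4^k\int_0^\infty|\phi_k(D)S_tf|\,\dif t\leq C\,\cM\big(\psi_k(D)f\big),\qquad k\in\Z,
$$
where $\phi_k(D)$ and $\psi_k(D)$ select the spatial frequencies of anisotropic size $2^k$, and $\cM$ is a composition of one-dimensional maximal operators. The obstacle to such an inequality is that the drift moves frequencies from one dyadic shell to another. We therefore take $\phi$ supported in an annulus, but let $\psi$ vanish only at the origin, so that we can divide by it. Because $A$ is nilpotent, the division costs only a power of $1+4^kt$, whereas the diffusion gains a factor $\e^{-c4^kt}$. Theorem \ref{Main} then follows from the Cauchy--Schwarz inequality and two classical Euclidean results, neither of which involves $\sL_t$: the Marcinkiewicz multiplier theorem and the vector-valued maximal inequality on the real line.

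Several ingredients come from elsewhere. The closest argument known to us is that of Niebel \cite{Ni}. For $n=2$, he proves Bouchut's $L^p$ transfer estimate by a Littlewood--Paley decomposition in the position variable and the vector-valued maximal inequality on the kinetic group. Regularity in the diffusive variable is a hypothesis in that result, while here it is part of the conclusion. Time-integrated bounds for anisotropic dyadic blocks of kinetic kernels were used by Hao, Wu and Zhang \cite{HWZ} to prove Schauder estimates. Deriving maximal regularity from two square functions and a family of averages in time is an idea from the work of Kalton and Weis \cite{KW}; see Gallarati and Veraar \cite{GV} for coefficients measurable in time. Division by a nonvanishing symbol is a standard way to compare Littlewood--Paley decompositions \cite{Tr}, and the change of variables $(s,x)\mapsto(s,\e^{sA}x)$ is also well known (see, e.g., \cite{MMP}). The contribution of this note is the displayed inequality and the resulting proof.

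\medskip

Section 2 contains a formula for $\cT_{s,t}$ and the two facts from harmonic analysis that we need. The pointwise inequality is established in Section 3, and Theorem \ref{Main} in Section 4.

All functions $f,g,h$ are real-valued. The Fourier transform $\hat h(\xi)=\int\e^{-\mathrm ix\cdot\xi}h(x)\dif x$ and the multiplier operators $m(D)$ act in the space variable only. The constants implied by $\lesssim$ and $\asymp$ depend at most on $n,d,\kappa,p$.

\section{\bf Preliminaries}

For $r>0$ define the dilation $\Theta_r\xi:=(r^{\ell_1}\xi_1,\dots,r^{\ell_n}\xi_n)$. Since $A^*\xi=(0,\xi_1,\dots,\xi_{n-1})$ and $\ell_{j-1}=\ell_j+2$, we have $\Theta_r^{-1}A^*\Theta_r=r^2A^*$, and so
\begin{equation}\label{Conj}
\Theta_r^{-1}\e^{-tA^*}\Theta_r=\e^{-r^2tA^*}.
\end{equation}
Note also that
\begin{equation}\label{Size}
r|\xi|\leq|\Theta_r\xi|\leq r^{2n-1}|\xi|\qquad\text{for }r\geq1.
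\end{equation}

\subsection{Fourier transform of $\cT_{s,t}$}
The following Gaussian computation is classical.

\begin{lemma}\label{Gauss}
For $s\in\R$ and $t>0$ there is a quadratic form $q_{s,t}$ on $\R^N$ such that, for all Schwartz functions $h$,
$$
\widehat{\cT_{s,s+t}h}(\xi)=\e^{-q_{s,t}(\xi)}\,\hat h(\e^{-tA^*}\xi),
\qquad q_{s,t}(\xi)\asymp|\Theta_{\sqrt t}\,\xi|^2.
$$
\end{lemma}

\begin{proof}
By \eqref{X}, $X^{s,x}_{s+t}=\e^{tA}(x+Z)$ with $Z:=\int_s^{s+t}\e^{(s-r)A}\sigma_r\dif W_r$. This vector is centered Gaussian, and $\E\e^{\mathrm i\xi\cdot Z}=\e^{-q_{s,t}(\xi)}$, where
$$
q_{s,t}(\xi):=\int_0^ta_{s+r}(\e^{-rA^*}\xi)_n\cdot(\e^{-rA^*}\xi)_n\,\dif r.
$$
As $\det\e^{tA}=1$, the formula for $\widehat{\cT_{s,s+t}h}$ follows. By \eqref{Ell} and the substitution $r\mapsto tr$,
$$
q_{s,t}(\xi)\asymp\int_0^t\Big|\sum_{j=1}^n\frac{(-r)^{n-j}}{(n-j)!}\xi_j\Big|^2\dif r
=\int_0^1\Big|\sum_{j=1}^n\frac{(-r)^{n-j}}{(n-j)!}(\Theta_{\sqrt t}\,\xi)_j\Big|^2\dif r.
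$$
The last integral is a fixed quadratic form in $\Theta_{\sqrt t}\,\xi$. It is positive definite, because a polynomial that vanishes on $[0,1]$ has zero coefficients.
\end{proof}

\subsection{Square functions}
For a function $\theta$ on $\R^N$ and $k\in\Z$, put
$$
\theta_k(\xi):=\theta(\Theta_{2^{-k}}\xi).
$$
Let $U$ be the complement in $\R^N$ of the $N$ coordinate hyperplanes. We use the Marcinkiewicz multiplier theorem in the following form (\cite[Chapter IV, \S6]{St}, \cite[Section 6.2]{Gr}). If $m\in C^\infty(U)$ and $|\xi^\alpha\partial^\alpha m(\xi)|\leq B$ on $U$ for all $\alpha\in\{0,1\}^N$, then $m(D)$ has norm at most $C(N,p)B$ on $L^p(\R^N)$, $1<p<\infty$. The next lemma is its usual consequence.

\begin{lemma}\label{LP}
Suppose that $\theta\in C^\infty(U)$ and
\begin{equation}\label{Adm}
|\xi^\alpha\partial^\alpha\theta(\xi)|\lesssim\min(|\xi|,|\xi|^{-1}),\qquad \xi\in U,\ \alpha\in\{0,1\}^N.
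\end{equation}
Then for $1<p<\infty$ and $f\in C_c^\infty(\R^{1+N})$,
$$
\Big\|\Big(\sum_{k\in\Z}|\theta_k(D)f|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p.
$$
\end{lemma}

\begin{proof}
Fix $\xi\in U$ and let $r_k:=|\Theta_{2^{-k}}\xi|$, so that $r_k\geq2r_{k+1}$ by \eqref{Size}. The operator $\xi^\alpha\partial^\alpha$ commutes with diagonal dilations. Hence
$$
\sum_k|\xi^\alpha\partial^\alpha\theta_k(\xi)|\lesssim\sum_k\min(r_k,r_k^{-1})\leq4.
$$
The multiplier theorem, applied at each fixed time, gives $\|\sum_k\pm\theta_k(D)f\|_p\lesssim\|f\|_p$ for all finite sums and all choices of signs. Average over the signs and use Khintchine's inequality.
\end{proof}

We now fix two symbols. The first is
$$
\psi(\xi):=\frac{|\xi|^2}{1+|\xi|^4},\qquad\text{so that}\qquad
\frac1{\psi(\xi)}=|\xi|^2+|\xi|^{-2}.
$$
It satisfies \eqref{Adm}, since it is smooth, $\psi(0)=0$, and $\partial^\alpha\psi=O(|\xi|^{-2-|\alpha|})$ at infinity. The second is a real even function $\phi\in C_c^\infty(\R^N\setminus\{0\})$ with
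\begin{equation}\label{Part}
\sum_{k\in\Z}\phi_k(\xi)^2=1,\qquad\xi\neq0.
\end{equation}
To obtain it, take a real even $\chi\in C_c^\infty(\R^N\setminus\{0\})$ equal to $1$ on $\{1\leq|\xi|\leq2^{2n-1}\}$. By \eqref{Size}, the sum $\sum_k\chi_k^2$ is locally finite and at least $1$ on $\R^N\setminus\{0\}$. It is invariant under $\Theta_2$, so $\phi:=\chi/(\sum_k\chi_k^2)^{1/2}$ satisfies \eqref{Part}.

\subsection{Maximal functions}
Let $M$ be the centered Hardy--Littlewood maximal operator on $\R$, and let $w(r):=(1+r^2)^{-1}$. The function $w/\pi$ is an average of normalized indicators of symmetric intervals. Therefore
\begin{equation}\label{Maj}
\int_\R w(r)\,|h(z\pm\delta r)|\,\dif r\leq\pi Mh(z),\qquad z\in\R,\ \delta>0.
\end{equation}
For $F$ on $\R^{1+N}$ and $1\leq i\leq N$, let $M_iF$ be obtained by applying $M$ in the $i$-th scalar coordinate of $x$. We also need the maximal function along the drift,
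$$
M_0F(s,x):=\sup_{\delta>0}\frac1{2\delta}\int_{-\delta}^{\delta}|F(s+t,\e^{tA}x)|\,\dif t.
$$
Set $\cM:=M_N\cdots M_1M_0$.

\begin{lemma}\label{FS}
For $1<p<\infty$ and any sequence $(F_k)$ in $L^p(\R^{1+N})$,
$$
\Big\|\Big(\sum_k|\cM F_k|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_k|F_k|^2\Big)^{1/2}\Big\|_p.
$$
\end{lemma}

\begin{proof}
With $M$ in place of $\cM$ and $L^p(\R)$ in place of $L^p(\R^{1+N})$, this is the inequality of Fefferman and Stein \cite[Theorem 1]{FS}. By Fubini's theorem it holds for $M$ applied in any one coordinate of $\R^{1+N}$, and in particular for $M_1,\dots,M_N$. The map $\Gamma(s,x):=(s,\e^{sA}x)$ preserves Lebesgue measure, and $(M_0F)\circ\Gamma$ is obtained by applying $M$ to $F\circ\Gamma$ in the variable $s$. So the inequality holds for $M_0$ too, and hence for the composition $\cM$.
\end{proof}

\section{\bf Pointwise estimate for dyadic blocks}

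\begin{theorem}\label{Key}
Assume \eqref{Ell}. There is $C=C(n,d,\kappa)$ such that for all $f\in C_c^\infty(\R^{1+N})$, $k\in\Z$ and $(s,x)\in\R^{1+N}$,
\begin{equation}\label{Point}
4^k\int_0^\infty|\phi_k(D)S_tf(s,x)|\,\dif t\leq C\,\cM\big(\psi_k(D)f\big)(s,x).
\end{equation}
\end{theorem}

\begin{proof}
Let $F:=\psi_k(D)f$. Fix $s\in\R$ and $t>0$, and put
$$
\tau:=4^kt,\qquad Q(\eta):=q_{s,t}(\Theta_{2^k}\eta),\qquad b(\eta):=|\e^{-\tau A^*}\eta|^2.
$$
Let $K$ be the inverse Fourier transform of the $C_c^\infty$-function
$$
m(\eta):=\frac{\phi(\eta)\,\e^{-Q(\eta)}}{\psi(\e^{-\tau A^*}\eta)}
=\phi(\eta)\,\e^{-Q(\eta)}\Big(b(\eta)+\frac1{b(\eta)}\Big).
$$
By \eqref{Conj}, $\psi_k(\e^{-tA^*}\xi)=\psi(\e^{-\tau A^*}\Theta_{2^{-k}}\xi)$. Lemma \ref{Gauss} therefore gives
$$
\phi_k(\xi)\,\widehat{S_tf}(s,\xi)=m(\Theta_{2^{-k}}\xi)\,\hat F(s+t,\e^{-tA^*}\xi),
$$
that is,
\begin{equation}\label{Rep}
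\phi_k(D)S_tf(s,x)=\int_{\R^N}K(y)\,F\big(s+t,\e^{tA}(x-\Theta_{2^{-k}}y)\big)\,\dif y.
\end{equation}

We claim that, uniformly in $k$, $s$ and $t$,
\begin{equation}\label{Ker}
|K(y)|\lesssim w(\tau)\prod_{i=1}^Nw(y^{(i)}),
\end{equation}
where $y^{(1)},\dots,y^{(N)}$ are the scalar coordinates of $y$. Indeed, $Q(\eta)\asymp|\Theta_{\sqrt\tau}\,\eta|^2$ by Lemma \ref{Gauss}, and $\|\e^{\pm\tau A^*}\|\lesssim(1+\tau)^{n-1}$ because $A^n=0$. Thus the coefficients of the quadratic forms $Q$ and $b$ are $O((1+\tau)^{2n-1})$. On the support of $\phi$ we have $|\eta|\asymp1$, and so, for some $c=c(n,d,\kappa)>0$,
$$
1/b(\eta)\lesssim(1+\tau)^{2n-2},\qquad \e^{-Q(\eta)}\lesssim\e^{-c\tau}.
$$
The second bound follows from \eqref{Size} when $\tau\geq1$, and from $Q\geq0$ when $\tau<1$. Now $\partial^\alpha m$ equals $\e^{-Q}$ times a fixed polynomial in $1/b$ and in $\phi,Q,b$ and their derivatives. Consequently, for some $L=L(n,d)$ and all $|\alpha|\leq2N$,
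$$
\sup_\eta|\partial^\alpha m(\eta)|\lesssim(1+\tau)^L\e^{-c\tau}\lesssim w(\tau).
$$
The function $K(y)\prod_i(1+|y^{(i)}|^2)$ is the inverse Fourier transform of $\prod_i(1-\partial_i^2)m$, which vanishes outside the support of $\phi$. This proves \eqref{Ker}.

Insert \eqref{Ker} into \eqref{Rep} and integrate with respect to $4^k\dif t=\dif\tau$. Applying \eqref{Maj} first in $\tau$, and then successively in $y^{(1)},\dots,y^{(N)}$, we obtain
\begin{align*}
4^k\int_0^\infty|\phi_k(D)S_tf(s,x)|\,\dif t
&\lesssim\int_{\R^N}M_0F(s,x-\Theta_{2^{-k}}y)\prod_{i=1}^Nw(y^{(i)})\,\dif y\\
&\lesssim M_N\cdots M_1M_0F(s,x),
\end{align*}
which is \eqref{Point}.
\end{proof}

\section{\bf Proof of Theorem \ref{Main}}

Fix $j$ and define $\theta(\xi):=|\xi_j|^{2/\ell_j}\phi(\xi)$. By homogeneity in $\xi_j$, we have $\big|\xi^\alpha\partial^\alpha|\xi_j|^{2/\ell_j}\big|\lesssim|\xi_j|^{2/\ell_j}$ on $U$ for $\alpha\in\{0,1\}^N$. Since $\phi\in C_c^\infty(\R^N\setminus\{0\})$, Leibniz's rule shows that $\theta$ satisfies \eqref{Adm}. Moreover, $\theta_k=4^{-k}|\xi_j|^{2/\ell_j}\phi_k$, so by \eqref{Part},
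$$
|\xi_j|^{2/\ell_j}=\sum_k4^k\phi_k(\xi)\theta_k(\xi).
$$
Let $f,g\in C_c^\infty(\R^{1+N})$. Plancherel's theorem and dominated convergence give
$$
\big\langle S_tf,\Delta_{x_j}^{1/\ell_j}g\big\rangle=-\sum_k4^k\big\langle\phi_k(D)S_tf,\theta_k(D)g\big\rangle.
$$
We now use Theorem \ref{Key}, then the Cauchy--Schwarz and H\"older inequalities, and finally Lemmas \ref{FS} and \ref{LP}:
\begin{align*}
&\int_0^\infty\big|\big\langle S_tf,\Delta_{x_j}^{1/\ell_j}g\big\rangle\big|\,\dif t
\lesssim\sum_k\big\langle\cM(\psi_k(D)f),|\theta_k(D)g|\big\rangle\\
&\qquad\leq\Big\|\Big(\sum_k|\cM(\psi_k(D)f)|^2\Big)^{1/2}\Big\|_p\,
\Big\|\Big(\sum_k|\theta_k(D)g|^2\Big)^{1/2}\Big\|_{p'}
\lesssim\|f\|_p\|g\|_{p'}.
\end{align*}
This is \eqref{Bil} for $f\in C_c^\infty$. It extends to all $f\in L^p$ by density and Fatou's lemma, since $S_t$ is bounded on $L^p$ and $\Delta_{x_j}^{1/\ell_j}g\in L^{p'}$.

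As $\e^{-\lambda t}\leq1$, the functional \eqref{Def} is bounded in absolute value by $C\|f\|_p\|g\|_{p'}$. It is therefore given by a function in $L^p$ of norm at most $C\|f\|_p$, which proves \eqref{Max}. \qed

\begin{remark}\rm
Replacing $|\xi_j|^{2/\ell_j}$ by a product of two coordinates of $\xi_n$ in this section gives the same estimates for every entry of $\nabla^2_{x_n}$. The argument does not yield the $L^\infty$--$BMO$ or weak type $(1,1)$ bounds that the singular integral proofs establish along the way.
\end{remark}

\end{document}
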